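\documentclass[10pt]{article}
\usepackage[total={6.6in,9in}]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\Nc}{\mathcal{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CPP}{\mathrm{CPP}}
\newcommand{\dG}{d_{\mathrm{GHP}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of the power-law scaling of the effective population size
in a branching Brownian motion with reflection and killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boenkost and Tourniaire model the accumulation of deleterious mutations by a
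critical branching Brownian motion in an interval of length about $c\log N$,
reflected at one end and killed at the other. They show that, on the time scale
$N^{1-c}$, this system obeys a Kolmogorov estimate and a Yaglom law, and that
its genealogy converges to a Brownian coalescent point process. We derive all
of these results from one asymptotic formula for the generating functional,
which we prove by an $\mathrm{L}^1$ estimate with a telescoping error term. The
argument needs no spine, no moment of order higher than one and no Green's
function. It is uniform in the starting point and gives convergence in the
Gromov--Hausdorff--Prokhorov topology.
\end{abstract}

\section{Introduction}

Large populations carry much less genetic diversity than neutral models
predict, and selection against deleterious mutations is one of the suspected
causes. Boenkost and Tourniaire~\cite{BT} proposed a branching particle system
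in which this effect can be computed. A population of order $N$ in their model
has the genealogy of a neutral population of order $N^{1-c}$, where the
parameter $c\in(0,1)$ sets the width of the fitness distribution.

The purpose of this article is to give a short, self-contained proof of their
result. We recall the model in Section~\ref{sec:model}, state the limit theorems
in Section~\ref{sec:results}, and compare our argument with earlier ones in
Section~\ref{sec:related}.

\subsection{The model}\label{sec:model}

For $\beta\in(0,1)$, put $\gamma=\sqrt{1-\beta^2}$ and
\begin{equation}\label{eq:L}
 L=\frac{\pi-\arcsin\gamma}{\gamma},
 \qquad\text{so that}\qquad \sin(\gamma L)=\gamma,\quad \cos(\gamma L)=-\beta .
\end{equation}
The map $\beta\mapsto L$ is an increasing bijection from $(0,1)$ to
$(\pi/2,\infty)$, and we take $L$ as the parameter. In the branching Brownian
motion (BBM) of~\cite{BT}, particles perform independent Brownian motions with
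drift $\beta$, are reflected at $0$, are killed at $L$, and split in two at rate
$1/2$. We write $\Nc_t$ for the set of particles alive at time $t$, $x_v$ for
the position of $v\in\Nc_t$, and $Z(t)=|\Nc_t|$. Under $\P_x$, there is one
initial particle, located at $x\in[0,L)$.

\paragraph{Criticality.}
The mean semigroup $P_tg(x)=\E_x[\sum_{v\in\Nc_t}g(x_v)]$ is $e^{t/2}$ times the
semigroup of a single particle. Its generator is therefore
$\frac12g''+\beta g'+\frac12g$, with $g'(0)=0$ and $g(L)=0$. The
choice~\eqref{eq:L} makes the principal eigenvalue vanish (see
Section~\ref{sec:hk}). The corresponding right and left eigenfunctions are
\[
 h(x)=\frac{2\gamma}{L+\beta}\,e^{\beta(L-x)}\sin(\gamma(L-x)),
 \qquad
 \tilde h(x)=\frac1\gamma\,e^{-\beta(L-x)}\sin(\gamma(L-x)).
\]
They represent the reproductive value and the stable configuration. Throughout,
we write
\[
 \av{g}=\int_0^L g(x)\tilde h(x)\,dx .
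\]
Direct integration, using~\eqref{eq:L}, gives $\av{1}=\av{h}=1$. The reproductive
variance is $\Sigma^2=\av{h^2}$. The following elementary estimates are proved
in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:variance}
As $L\to\infty$,
\[
 \Sigma^2=\bigl(1+O(1/L)\bigr)\,64\pi^4\,\frac{e^L}{L^6}
 \qquad\text{and}\qquad \sup_{[0,L]}h=O(L^3\Sigma^2).
\]
For fixed $x\ge0$, we have $h(x)\sim2\pi^2(1+x)e^{L-x}/L^3$.
\end{proposition}

\paragraph{The moderate mutation-selection regime.}
Fix $c\in(0,1)$ and, for large $N$, take
\[
 L=c\log N+6\log\log N .
\]
The dependence on $N$ is left implicit. By Proposition~\ref{prop:variance},
\begin{equation}\label{eq:sigma}
 \sigma^2:=\lim_{N\to\infty}\frac{\Sigma^2}{N^c}=\frac{64\pi^4}{c^6}.
\end{equation}

\subsection{Main results}\label{sec:results}

The theorems carry the same numbers as in~\cite{BT}. In each of them $t>0$ is
fixed, $N\to\infty$, and the starting point $x=x_N\in[0,L)$ may depend on $N$ in
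an arbitrary way.

\begin{theorem}[Kolmogorov estimate]\label{th:K}
We have
\[
 N\,\P_x\bigl(Z(tN^{1-c})>0\bigr)\sim\frac{2}{\sigma^2t}\,h(x).
\]
\end{theorem}

\begin{theorem}[Yaglom law]\label{th:Y}
Under $\P_x(\,\cdot\mid Z(tN^{1-c})>0)$, the variable $Z(tN^{1-c})/N$ converges
in law to an exponential variable with mean $\sigma^2t/2$.
\end{theorem}

For $v,v'\in\Nc_s$, let $d_s(v,v')$ be the time elapsed since their ancestral
lines separated, with $d_s(v,v)=0$. To describe the limit of these distances,
fix $k\ge2$. For $\theta>0$, take i.i.d.\ variables
$U^\theta_1,\dots,U^\theta_{k-1}$ with
\[
 \P(U_1^\theta\le s)=\frac{(1+\theta)s}{t+\theta s},\qquad 0\le s\le t,
\]
and form the symmetric matrix with zero diagonal and entries
$U^\theta_{i,j}=\max(U^\theta_i,\dots,U^\theta_{j-1})$ for $i<j$. Let $(H_{i,j})$
be the mixture of these matrices in which $\theta$ has density
$k\theta^{k-1}/(1+\theta)^{k+1}$ on $(0,\infty)$.

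\begin{theorem}[Genealogy]\label{th:G}
Under $\P_x(\,\cdot\mid Z(tN^{1-c})>0)$, draw $v_1,\dots,v_k$ uniformly from
$\Nc_{tN^{1-c}}$, with or without replacement. Then
$(N^{c-1}d_{tN^{1-c}}(v_i,v_j))_{i,j}$ converges in law to
$(H_{\rho(i),\rho(j)})_{i,j}$, where $\rho$ is an independent uniform
permutation of $\{1,\dots,k\}$.
\end{theorem}

The central result of~\cite{BT} is the convergence of the whole population,
viewed as a metric measure space. It is stated as Theorem~\ref{th:main} below,
after the necessary definitions.

\begin{rem}\label{rem:ratio}
In~\cite[Theorem~1]{BT}, the Kolmogorov estimate is displayed as a difference
tending to $0$. It has to be read as a ratio tending to $1$, which is the form
it takes in~\cite[Proposition~7.1]{BT}. Indeed,
Propositions~\ref{prop:variance} and~\ref{prop:key} show that the ratio of the
two sides in Theorem~\ref{th:K} is
\[
 \Bigl(\frac{L}{c\log N}\Bigr)^6\bigl(1+O(1/L)\bigr)
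 =1+(36+o(1))\frac{\log\log N}{c\log N}.
\]
For fixed $x$, the factor $h(x)$ is of order $N^c(\log N)^3$, so the difference
diverges.
\end{rem}

\subsection{Connection with previous work}\label{sec:related}

The only earlier proof of these theorems that we know of is the one
in~\cite{BT}. It has two parts. The genealogy is identified by the method of
moments of~\cite{FS,ST}: moments of every order are written in terms of
$k$-spine trees, and Green's function bounds show that trees with nearby branch
points are negligible. The survival probability is treated separately, by
adapting an argument of Powell~\cite{Powell} that uses a second spine
construction and several rounds of a priori bounds. General limit theorems for
critical branching Markov processes~\cite{Powell,HHKW,HP} do not apply directly.
They concern one fixed process, whereas here the domain, the mixing time and the
reproductive variance all diverge with $N$.

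We return to the older method of generating functions. A linear-fractional
approximation that is uniform in the argument of the generating function is due
to Kesten, Ney and Spitzer~\cite{KNS} for one type, and to Joffe and
Spitzer~\cite{JS} for finitely many types; see Hering~\cite{Hering} for general
type spaces. Proposition~\ref{prop:key} is a statement of this kind for the
present family of processes. Integrating the nonlinear equation against
$\tilde h$ is also classical, and is done in~\cite{Powell,HHKW,BT}. The step that
we have not seen elsewhere is Step~2 in Section~\ref{sec:key}, which closes the
resulting equation without any prior knowledge of the decay of its solution.

The remaining ingredients are known, and we include their proofs. The heat
kernel bound follows~\cite[Section~4.1]{BT} and~\cite[Lemma~5]{BBS}. Reading the
genealogy from the numbers of ancestors with surviving descendants is the idea
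behind reduced branching processes~\cite{FSS,Durrett}. The law of a sample is
computed by Poisson sampling, in the spirit of Lambert~\cite{Lambert} and
Johnston and Lambert~\cite{JL}. For Galton--Watson processes in varying
environment, the same law and Gromov--Hausdorff--Prokhorov convergence to a
coalescent point process were obtained by spinal methods in~\cite{BFS}.

\section{Outline of the proof}

\subsection{The metric measure space associated to the BBM}

Let $\M$ be the set of compact metric spaces carrying a finite Borel measure,
written $M=(X,d,\mu)$ and taken up to measure-preserving isometry. The
Gromov--Hausdorff--Prokhorov distance $\dG(M,M')$ is the infimum, over isometric
embeddings of both spaces in a common metric space, of the Hausdorff distance
between the images plus the Prokhorov distance between the image measures. We
use two standard facts~\cite{ADH,ALW}. First, $(\M,\dG)$ is a separable metric
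space. Second, for $k\geq 1$ and bounded continuous $\phi$, the polynomial
\begin{equation}\label{eq:poly}
 \Phi(M)=\int_{X^k}\phi\bigl((d(v_i,v_j))_{i,j}\bigr)\,\mu(dv_1)\cdots\mu(dv_k)
\end{equation}
is continuous on $\M$. The Gromov-weak topology used in~\cite{BT} is the one
generated by the polynomials. Hence convergence in law for $\dG$ implies
convergence in law for that topology.

For $\lambda>0$, write $\lambda M=(X,\lambda d,\lambda\mu)$. On the event
$\{Z(tN^{1-c})>0\}$, the rescaled population is the ultrametric space
\[
 \bar M_t=\Bigl(\Nc_{tN^{1-c}},\ \frac{\sigma^2}{2N^{1-c}}\,d_{tN^{1-c}},\
 \frac1N\sum_{v\in\Nc_{tN^{1-c}}}\delta_v\Bigr).
\]

\subsection{The Brownian coalescent point process}

Let $\mathcal P$ be a Poisson point process on $(0,\infty)^2$ with intensity
$d\ell\otimes r^{-2}dr$. We call $r$ the depth of the atom $(\ell,r)$. For $T>0$
and $0\le a<a'$, set
\[
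 V_T=\min\{\ell:(\ell,r)\in\mathcal P,\ r\ge T\},\qquad
 d(a,a')=\max\{r:(\ell,r)\in\mathcal P,\ a<\ell\le a'\}.
\]
The Brownian coalescent point process of height $T$, introduced by
Popovic~\cite{Popovic} and denoted here by $\CPP_T$, is the completion of the
ultrametric space $([0,V_T),d)$, equipped with Lebesgue measure. It is compact,
since the atoms of depth at least $r$ cut $[0,V_T)$ into finitely many pieces of
diameter less than $r$. Its mass $V_T$ is exponential with mean $T$. The
intensity of $\mathcal P$ is invariant under dilations, so $\lambda\CPP_T$ has
the law of $\CPP_{\lambda T}$.

\begin{theorem}\label{th:main}
Let $t>0$, $T=\sigma^2t/2$ and $x=x_N\in[0,L)$. Under
$\P_x(\,\cdot\mid Z(tN^{1-c})>0)$, the space $\bar M_t$ converges in law to
$\CPP_T$ for $\dG$, and hence for the Gromov-weak topology.
\end{theorem}

\begin{rem}
The factor $\sigma^2/2$ in the metric of $\bar M_t$ is not displayed
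in~\cite{BT}. It is needed for the distances to range over $[0,T]$ rather than
$[0,t]$. Without it, the limit is $\CPP_T$ with its distances divided by
$\sigma^2/2$.
\end{rem}

\subsection{The generating functional and heuristics}

For measurable $f:[0,L)\to[0,1]$, define
\[
 u_t[f](x)=1-\E_x\Bigl[\prod_{v\in\Nc_t}\bigl(1-f(x_v)\bigr)\Bigr].
\]
All four theorems are consequences of the following estimate.

\begin{proposition}\label{prop:key}
As $L\to\infty$,
\[
 u_t[f](x)=\bigl(1+O(1/L)\bigr)\,\frac{h(x)}{1/\av{f}+\Sigma^2t/2},
\]
uniformly over $t\ge L^{13}$, $x\in[0,L)$ and measurable $f:[0,L)\to[0,1]$ with
$\av f>0$.
\end{proposition}

We have not optimised the exponent $13$, since $N^{1-c}$ exceeds every power of
$L$. Taking $f=1$ gives the Kolmogorov estimate, and taking a small constant
gives the Yaglom law. Taking a multiple of a survival probability shows that the
number of ancestors of the population at an earlier time is asymptotically
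geometric, and this determines the genealogy.

The idea behind Proposition~\ref{prop:key} is the following. Write $u_t=u_t[f]$
and $b(t)=1/\av{u_t}$. Then $b'(t)=\frac12\av{w_t^2}$, where $w_t=b(t)u_t$, so
we want to replace $w_t$ by $h$. Dropping the nonlinear term during one mixing
time $\tau$ bounds $w_t$ from above by roughly $h\,b(t)/b(t-\tau)$. Since $w_t$
and $h$ have the same integral, this one-sided bound already controls their
$\mathrm L^1$ distance, by roughly $2\log b(t)-2\log b(t-\tau)$. When we
integrate in time, this error telescopes and leaves only a logarithm.

\section{Heat kernel estimates}\label{sec:hk}

From now on we use the notation
\[
 \delta=1/L,\qquad \tau=L^3,\qquad \vep=e^{-L},\qquad K=L^8\Sigma^2 .
\]

\begin{lemma}\label{lem:hk}
For all large $L$, we have $h\le K$ and, for every bounded measurable $g\ge0$
and every $t\ge0$,
\[
 \text{(i)}\ \ \av{P_tg}=\av g,\qquad
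 \text{(ii)}\ \ P_\delta g\le\frac K2\av g,\qquad
 \text{(iii)}\ \ \bigl|P_\tau g-\av g h\bigr|\le\vep\av g h .
\]
\end{lemma}

\begin{proof}
The substitution $g=e^{-\beta x}\varphi$ turns the generator of $(P_t)$ into the
self-adjoint operator $\frac12(\varphi''+\gamma^2\varphi)$, with
$\varphi'(0)=\beta\varphi(0)$ and $\varphi(L)=0$. Under these boundary
conditions $\int\varphi\varphi''=-\beta\varphi(0)^2-\int(\varphi')^2$, so all the
eigenfunctions are trigonometric. They are $\varphi_k(x)=\sin(\gamma_k(L-x))$,
$k\ge1$, where $\gamma_k$ is determined by
\[
 \tan(\gamma_kL)=-\gamma_k/\beta,\qquad (k-\tfrac12)\pi<\gamma_kL<k\pi .
\]
In particular $\gamma_1=\gamma$. By Sturm--Liouville theory~\cite[Chapter~4]{Zettl},
the $\varphi_k$ form an orthogonal basis of $\mathrm L^2([0,L])$, and $P_t$ has
the kernel
\begin{equation}\label{eq:series}
 p_t(x,y)=e^{\beta(y-x)}\sum_{k\ge1}e^{-(\gamma_k^2-\gamma^2)t/2}\,
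 \frac{\varphi_k(x)\varphi_k(y)}{\|\varphi_k\|^2},
 \qquad \|\varphi_k\|^2=\frac L2-\frac{\sin(2\gamma_kL)}{4\gamma_k}.
\end{equation}
Since $\|\varphi_1\|^2=(L+\beta)/2$, the term $k=1$ is $h(x)\tilde h(y)$.
Orthogonality gives $\int\tilde h(x)p_t(x,y)\,dx=\tilde h(y)$, which is (i).

We now compare the other terms with the first, assuming $\beta\ge1/2$. The
function $\varphi_k$ is $\gamma_k$-Lipschitz, vanishes at $L$, and satisfies
$|\varphi_k(0)|=|\varphi_k'(0)|/\beta\le2\gamma_k$. Therefore
\[
 |\varphi_k(x)|\le\frac{2\pi k}{L}\min(L-x,\,1+x).
\]
On the other hand, $\sin z\ge\frac2\pi\min(z,\pi-z)$ on $[0,\pi]$, while
$\pi-\gamma L\ge\gamma\ge\pi/(2L)$. Therefore
\[
 \varphi_1(x)\ge\frac1L\min(L-x,\,1+x),
\]
and $|\varphi_k|\le2\pi k\,\varphi_1$. Moreover
$\|\varphi_k\|^2\ge L/2\ge\|\varphi_1\|^2/2$ and, for $k\ge2$,
\[
 \frac{\gamma_k^2-\gamma^2}{2}\ge\frac{\pi^2}{2L^2}\bigl((k-\tfrac12)^2-1\bigr)
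 \ge\frac{k^2}{L^2}.
\]
Inserting these bounds in~\eqref{eq:series}, we obtain
\[
 \bigl|p_t(x,y)-h(x)\tilde h(y)\bigr|
 \le8\pi^2\,h(x)\tilde h(y)\sum_{k\ge2}k^2e^{-k^2t/L^2}.
\]
For $t=\tau$ the sum is $O(e^{-4L})$, which gives (iii). For $t=\delta$ it is
$O(L^{9/2})$. Since $\sup h=O(L^3\Sigma^2)$ by Proposition~\ref{prop:variance},
we get (ii), as well as $h\le K$.
\end{proof}

\section{Kolmogorov estimate and Yaglom law}

\subsection{The evolution equation}

Fix $f$ as in Proposition~\ref{prop:key} and write $u_t=u_t[f]$. We start from
the usual integral form of the FKPP equation.

\begin{lemma}\label{lem:duhamel}
For $0\le s\le t$,
\begin{equation}\label{eq:duhamel}
 u_t=P_{t-s}u_s-\frac12\int_s^tP_{t-r}(u_r^2)\,dr .
\end{equation}
In particular, $u_t\le P_{t-s}u_s$.
\end{lemma}

\begin{proof}
Mark each $v\in\Nc_t$ independently with probability $f(x_v)$, and let $n$ be
the number of marks. Then $\E_x[n]=P_tf(x)$ and $\P_x(n\ge1)=u_t(x)$. A binary
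tree has one more leaf than it has branch points. Hence
$n-\mathbf 1_{\{n\ge1\}}$ counts the branching events at which both children
have a marked descendant. Particles branch at rate $1/2$, and an event at time
$t-r$ and position $y$ is counted with probability $u_r(y)^2$. Taking
expectations gives~\eqref{eq:duhamel} for $s=0$. For general $s$, apply
$P_{t-s}$ to the identity for $u_s$ and subtract it from the identity for $u_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}

In this proof $L$ is large, and the constants in $O(\cdot)$ are absolute. By
\eqref{eq:duhamel} and Lemma~\ref{lem:hk}(i),
\[
 \av{u_t}=\av f-\frac12\int_0^t\av{u_s^2}\,ds .
\]
As $0\le u_s\le1$, the function $s\mapsto\av{u_s}$ is nonincreasing and
$s\mapsto e^{s/2}\av{u_s}$ is nondecreasing. In particular $\av{u_s}>0$, and we
may define
\[
 b(s)=\frac1{\av{u_s}},\qquad w_s=b(s)u_s .
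\]
Then $\av{w_s}=1$, the function $b$ is nondecreasing and locally Lipschitz,
$b(0)=1/\av f\ge1$, and
\begin{equation}\label{eq:b}
 b(s+\delta)\le(1+\delta)\,b(s)\quad\text{for all $s$},\qquad
 b'(s)=\tfrac12\av{w_s^2}\quad\text{for a.e.\ $s$}.
\end{equation}

\emph{Step 1: A crude bound.} For $s\ge\delta$, Lemma~\ref{lem:duhamel},
Lemma~\ref{lem:hk}(ii) and~\eqref{eq:b} give
\begin{equation}\label{eq:crude}
 w_s\le b(s)\,P_\delta u_{s-\delta}\le\frac K2\,\frac{b(s)}{b(s-\delta)}\le K .
\end{equation}
Thus $b'\le K$ a.e.\ on $[\delta,\infty)$, and
\begin{equation}\label{eq:crudeb}
 b(0)\le b(s)\le(1+\delta)\,b(0)+Ks,\qquad s\ge0 .
\end{equation}

\emph{Step 2: The growth of $b$.} For $s\ge\tau$, set
\[
 \alpha(s)=\vep+\log b(s)-\log b(s-\tau)\ \ge0 .
\]
By Lemma~\ref{lem:duhamel} and Lemma~\ref{lem:hk}(iii), we have
$w_s\le b(s)P_\tau u_{s-\tau}\le e^{\alpha(s)}h$. Hence
\[
 w_s-h\le\bigl(1-e^{-\alpha(s)}\bigr)w_s\le\alpha(s)\,w_s .
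\]
Since $\av{w_s}=\av h=1$, it follows that
$\av{|w_s-h|}=2\av{(w_s-h)^+}\le2\alpha(s)$. Both $w_s$ and $h$ are at most $K$,
so for a.e.\ $s\ge\tau$,
\[
 \Bigl|b'(s)-\frac{\Sigma^2}2\Bigr|
 =\frac12\bigl|\av{(w_s+h)(w_s-h)}\bigr|\le2K\alpha(s).
\]
The integral of $\alpha$ telescopes: for $t\ge\tau$,
\[
 \int_\tau^t\alpha(s)\,ds
 =\vep(t-\tau)+\int_{t-\tau}^t\log b(s)\,ds-\int_0^\tau\log b(s)\,ds
 \le\vep t+\tau\log\frac{b(t)}{b(0)} .
\]
By~\eqref{eq:crudeb}, we have $b(t)/b(0)\le2+Kt$ and
$|b(\tau)-b(0)-\Sigma^2\tau/2|\le\delta b(0)+K\tau$. Altogether,
\[
 \Bigl|b(t)-b(0)-\frac{\Sigma^2t}2\Bigr|
 \le\delta\,b(0)+K\bigl(\tau+2\vep t+2\tau\log(2+Kt)\bigr).
\]
Proposition~\ref{prop:variance} gives $\log K=O(L)$. The last term, divided by
$\Sigma^2t$, is therefore
\[
 O\Bigl(L^8e^{-L}+L^{11}\,\frac{L+\log t}{t}\Bigr),
\]
which is $O(1/L)$ for $t\ge L^{13}/2$. We have shown that
\begin{equation}\label{eq:bfinal}
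 b(t)=\bigl(1+O(1/L)\bigr)\Bigl(\frac1{\av f}+\frac{\Sigma^2t}2\Bigr),
 \qquad t\ge L^{13}/2 .
\end{equation}

\emph{Step 3: Conclusion.} Let $t\ge L^{13}$. For $r\in[t-\tau,t]$, we have
$u_r\le K/b(t-\tau)$ by~\eqref{eq:crude}, and
$P_{t-r}u_r\le P_\tau u_{t-\tau}$ by Lemma~\ref{lem:duhamel}. So
\eqref{eq:duhamel} with $s=t-\tau$ yields
\[
 \Bigl(1-\frac{K\tau}{2b(t-\tau)}\Bigr)P_\tau u_{t-\tau}
 \le u_t\le P_\tau u_{t-\tau}.
\]
Here $K\tau/b(t-\tau)=O(L^{11}/t)=O(1/L)$ by~\eqref{eq:bfinal}, and
$P_\tau u_{t-\tau}=(1+O(\vep))\,h/b(t-\tau)$ by Lemma~\ref{lem:hk}(iii). Since
$\tau/t\le1/L$, the proposition follows from~\eqref{eq:bfinal} at time $t-\tau$.
\qed

\subsection{Proofs of Theorems~\ref{th:K} and~\ref{th:Y}}

Let $s=tN^{1-c}$ and $T=\sigma^2t/2$. Then $s\ge L^{13}$ for large $N$, and
$\Sigma^2s/2\sim TN$ by~\eqref{eq:sigma}. Proposition~\ref{prop:key} with $f=1$
gives
\[
 \P_x(Z(s)>0)=u_s[1](x)\sim\frac{h(x)}{TN},
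\]
which is Theorem~\ref{th:K}. For $\lambda>0$, the constant function
$f=1-e^{-\lambda/N}$ has $1/\av f\sim N/\lambda$. Therefore
\[
 \E_x\bigl[e^{-\lambda Z(s)/N}\bigm|Z(s)>0\bigr]
 =1-\frac{u_s[f](x)}{u_s[1](x)}
 \longrightarrow1-\frac{T}{1/\lambda+T}=\frac1{1+\lambda T},
\]
which is Theorem~\ref{th:Y}. \qed

\section{Convergence of genealogies}

We round the genealogical distances down to a grid. The rounded population and
the rounded coalescent point process then obey, in the limit, the same recursion
on the height.

\subsection{Proof of Theorem~\ref{th:main}}

We need two operations on metric measure spaces.

\paragraph{Rounding.} Let $M=(X,d,\mu)\in\M$ be ultrametric. The relation $d<1$
is an equivalence relation with finitely many classes. Let $\fl M$ be the set of
classes, with the metric induced by the integer part $\fl d$ and the image of
$\mu$. The two metrics extend to the disjoint union of $M$ and $\fl M$ if we
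place $v$ at distance $\frac12+\fl{d(v,v')}$ from the class of $v'$. Every point
is then at distance $\frac12$ from its own class. After scaling, this gives
\begin{equation}\label{eq:round}
 \dG\bigl(\lambda M,\lambda\fl M\bigr)\le\lambda,\qquad\lambda>0 .
\end{equation}

\paragraph{Gluing.} Given $M^1,\dots,M^n\in\M$ of diameter at most $j$, let
$G_j(M^1,\dots,M^n)$ be their disjoint union, with the sum of the measures and
with distance $j$ between points of different components. The map $G_j$ is
continuous. Indeed, given two such $n$-tuples, embed the $i$-th pair of spaces
in a common space, truncate the metric of that space at $j$, and glue the $n$
common spaces in the same way. This bounds the distance between the two glued
spaces by the sum of the $n$ distances.

Fix $\eta>0$ and let $\Delta=\eta N^{1-c}$. For $j\ge1$, set
\[
 M_j=\frac{2}{\sigma^2\eta}\,\bar M_{j\eta}
 =\Bigl(\Nc_{j\Delta},\ \frac{d_{j\Delta}}{\Delta},\
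 \frac{2}{\sigma^2\eta N}\sum_{v\in\Nc_{j\Delta}}\delta_v\Bigr).
\]
Let $\nu^N_{j,x}$ be the law of $\fl{M_j}$ under
$\P_x(\,\cdot\mid Z(j\Delta)>0)$, and let $\nu_j$ be the law of $\fl{\CPP_j}$.

\begin{lemma}\label{lem:induction}
For every $j\ge1$ and every sequence $x=x_N\in[0,L)$, the laws $\nu^N_{j,x}$
converge weakly to $\nu_j$.
\end{lemma}

\begin{proof}
We use induction on $j$. The spaces $\fl{M_1}$ and $\fl{\CPP_1}$ are single
points, with masses $2Z(\Delta)/(\sigma^2\eta N)$ and $V_1$. So the case $j=1$
is Theorem~\ref{th:Y} at time $\eta$. Assume now that the statement holds for
$j$.

\emph{The limit.} The atoms of $\mathcal P$ of depth at least $j$ cut the
half-line into i.i.d.\ copies of $\CPP_j$. Independently of these copies and of
each other, these atoms have depth at least $j+1$ with probability $j/(j+1)$.
The space $\CPP_{j+1}$ consists of the copies that precede the first atom of
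depth at least $j+1$, and the distances between different copies lie in
$[j,j+1)$. Hence, for bounded continuous $F:\M\to\mathbb R$,
\begin{equation}\label{eq:rec}
 \int F\,d\nu_{j+1}=\sum_{n\ge1}q_n\int F\circ G_j\,d\nu_j^{\otimes n},
 \qquad q_n=\frac{j}{(j+1)^n}.
\end{equation}

\emph{The number of founders.} Call $v\in\Nc_\Delta$ a founder if it has
descendants at time $(j+1)\Delta$, and let $R$ be the number of founders. Thus
$\{R>0\}=\{Z((j+1)\Delta)>0\}$. Given the history up to time $\Delta$, the
particles $v\in\Nc_\Delta$ are founders independently, with probabilities
$u_{j\Delta}[1](x_v)$. Let $z\in(0,1)$ and $f=z\,u_{j\Delta}[1]$. Integrating
Proposition~\ref{prop:key} against $\tilde h$ gives
$1/\av f\sim\Sigma^2j\Delta/(2z)$. A second use of the proposition gives
\[
 \E_x\bigl[1-(1-z)^R\bigm|R>0\bigr]
 =\frac{u_\Delta[f](x)}{u_{(j+1)\Delta}[1](x)}
 \longrightarrow\frac{j+1}{j/z+1}=1-\sum_{n\ge1}q_n(1-z)^n .
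\]
Therefore $\P_x(R=n\mid R>0)\to q_n$ for every $n\ge1$.

\emph{The families.} Condition on the history up to time $\Delta$ and on the set
of founders, and let $y_1,\dots,y_n$ be the positions of the founders. By the
branching property, their families are independent BBMs, each conditioned to
survive for a time $j\Delta$. In $M_{j+1}$, the distances between different
families lie in $[j,j+1)$. The conditional expectation of $F(\fl{M_{j+1}})$ is
thus
\[
 \int F\circ G_j\ d\bigl(\nu^N_{j,y_1}\otimes\dots\otimes\nu^N_{j,y_n}\bigr).
\]
For fixed $n$, the induction hypothesis shows that this converges to
$\int F\circ G_j\,d\nu_j^{\otimes n}$ along every sequence of positions, and
hence uniformly in $(y_1,\dots,y_n)\in[0,L)^n$. It follows that
\[
 \E_x\bigl[F(\fl{M_{j+1}})\mathbf 1_{\{R=n\}}\bigm|R>0\bigr]
 \longrightarrow q_n\int F\circ G_j\,d\nu_j^{\otimes n}.
\]
Since $F$ is bounded and the conditional laws of $R$ are tight, we may sum over
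$n$. By~\eqref{eq:rec}, this proves the statement for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $m\ge1$ and take $\eta=t/m$. Then $\bar M_t=\frac TmM_m$, and $\CPP_T$ has
the law of $\frac Tm\CPP_m$. By Lemma~\ref{lem:induction}, under the conditioned
law, $\frac Tm\fl{M_m}$ converges in distribution to $\frac Tm\fl{\CPP_m}$. If
$F$ is bounded and $1$-Lipschitz on $\M$, two applications of~\eqref{eq:round}
give
\[
 \limsup_{N\to\infty}\Bigl|\E_x\bigl[F(\bar M_t)\bigm|Z(tN^{1-c})>0\bigr]
 -\E\bigl[F(\CPP_T)\bigr]\Bigr|\le\frac{2T}m .
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:G}}

By Theorem~\ref{th:Y}, the conditioned population size tends to infinity in
probability, so it suffices to sample with replacement. The space
$\frac2{\sigma^2}\bar M_t$ has metric $N^{c-1}d_{tN^{1-c}}$ and converges in law
to $\CPP_t$. For $\Phi$ as in~\eqref{eq:poly}, the map
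$M\mapsto\Phi(M)/\mu(X)^k$ is bounded and continuous on spaces of positive mass.
The expectation of $\phi$ at the sampled distance matrix therefore converges to
$\E[\Psi]$, where $\Psi=\Phi(\CPP_t)/V_t^k$.

To compute this limit, let $\xi_1<\xi_2<\cdots$ be a Poisson process of rate
$\theta/t$ on $(0,\infty)$, independent of $\mathcal P$, and let $\xi_0=0$. The
variables $D_i=d(\xi_i,\xi_{i+1})$, $i\ge0$, are i.i.d., with
\[
 \P(D_0\le s)=\E\bigl[e^{-\xi_1/s}\bigr]=\frac{\theta s}{t+\theta s},
\]
and $d(\xi_i,\xi_j)=\max(D_i,\dots,D_{j-1})$ for $i<j$. Consider the event
\[
 A=\{\xi_k<V_t\le\xi_{k+1}\}=\{D_0,\dots,D_{k-1}<t\le D_k\}.
\]
It has probability $\theta^k/(1+\theta)^{k+1}$. Given $A$, the vector
$(D_1,\dots,D_{k-1})$ has the law of $(U_1^\theta,\dots,U^\theta_{k-1})$. On the
other hand, given $\mathcal P$ and $A$, the points
$\xi_{\rho(1)},\dots,\xi_{\rho(k)}$ are independent and uniform on $[0,V_t)$.
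Computing $\E[\mathbf 1_A\,\phi((d(\xi_{\rho(i)},\xi_{\rho(j)}))_{i,j})]$ in
these two ways, we find
\[
 \E\Bigl[e^{-\theta V_t/t}\,\frac{(\theta V_t/t)^k}{k!}\,\Psi\Bigr]
 =\frac{\theta^k}{(1+\theta)^{k+1}}\,
 \E\bigl[\phi\bigl((U^\theta_{\rho(i),\rho(j)})_{i,j}\bigr)\bigr].
\]
Integrate both sides against $k\,d\theta/\theta$ on $(0,\infty)$. The left side
becomes $\E[\Psi]$, and the right side becomes
$\E[\phi((H_{\rho(i),\rho(j)})_{i,j})]$. \qed

\appendix

\section{Appendix: The reproductive variance}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
By~\eqref{eq:L}, we have $\gamma=(1+O(1/L))\,\pi/L$. Since
$0\le1-\beta\le\gamma^2$, we also have $e^{\beta L}=(1+O(1/L))\,e^L$. Set
\[
 \psi(x)=\frac{\sin(\gamma(L-x))}{\gamma}
 =\cos(\gamma x)+\beta\,\frac{\sin(\gamma x)}{\gamma}.
\]
On $[0,L]$, we have $\psi\ge0$ and, by Taylor's formula,
$0\le1+x-\psi(x)\le\gamma^2(1+x)^3$. In terms of $\psi$,
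\[
 h(x)=\frac{2\gamma^2e^{\beta L}}{L+\beta}\,e^{-\beta x}\psi(x),\qquad
 \Sigma^2=\frac{4\gamma^4e^{\beta L}}{(L+\beta)^2}
 \int_0^Le^{-\beta x}\psi(x)^3\,dx .
\]
The first formula gives $\sup h=O(e^L/L^3)$ and the asymptotics of $h(x)$ for
fixed $x$. The integral in the second formula equals
\[
 \int_0^\infty e^{-x}(1+x)^3\,dx+O(L^{-2})=16+O(L^{-2}).
\]
This gives the estimate on $\Sigma^2$, and with it $\sup h=O(L^3\Sigma^2)$.
\end{proof}

\end{document}
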